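\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hspace*{\fill}$\square$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1: }}{\hspace*{\fill}$\square$\medskip}
\numberwithin{equation}{section}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Ir}{\mathbb{Z}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
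\newcommand{\Smax}{S_{\max}}

\begin{document}

\begin{center}
{\Large\bf The Range of Validity of\\[4pt] Ferromagnetic Ordering of Energy Levels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract}
Nachtergaele, Spitzer and Starr conjectured that in every Heisenberg ferromagnet
the lowest energy $E(S)$ at total spin $S$ is strictly decreasing in $S$. This is a
theorem for open chains, and it is known to fail at the singlet on small even rings.
We show that on general graphs the conjecture is governed by a threshold which is
polynomial in the number $N$ of sites. On every connected graph with comparable
couplings and comparable spins it holds for all $S\geq N^C$, however large the
individual spins are. For $S\leq N^c$ it can fail in every possible way: each
ordering of these levels occurs in a spin-1/2 ferromagnet all of whose couplings are
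within $N^{-c}$ of one. The first result rests on a quantum channel which imitates
the conformal motions of the sphere. The second rests on a Heisenberg model whose
spin gap is much larger than any of its couplings. We also prove the ordering at
positive magnetization for the spin-1/2 model on good expanders.

\medskip
\noindent{\small\bf MSC numbers:} {\small 82B10, 82B20, 82D40}

\section{Introduction}

Let $\Lambda$ be a set of $N\geq2$ sites, each carrying a spin $\bS_x$ of magnitude
$s_x\in\{\frac12,1,\frac32,\dots\}$. A Heisenberg ferromagnet on $\Lambda$ is a
Hamiltonian
\begin{equation}\label{eq:H}
H=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\,\bS_x\cdot\bS_y\,,\qquad J_{xy}\geq0\,.
\end{equation}
It is \emph{irreducible} if the pairs with $J_{xy}>0$ form a connected graph. Since
$H$ commutes with $\bS=\sum_x\bS_x$, it preserves the space of vectors of total spin
$S$, on which $\bS^2=S(S+1)$. We write $E(S)$ for the smallest eigenvalue in this
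space. The spins which occur run in unit steps up to $\Smax=\sum_xs_x$.

Lieb and Mattis \cite{LM} proved that for a bipartite antiferromagnet with balanced
sublattices the corresponding energies increase with $S$. For ferromagnets their
argument only shows that $E(\Smax)$ is the lowest. Nachtergaele, Spitzer and Starr
proposed the following counterpart, which they named ferromagnetic ordering of energy
levels.

\begin{conjecture}[\cite{NSS}]\label{con}
For every irreducible ferromagnet, $E(S+1)<E(S)$ whenever both spins occur.
\end{conjecture}

They proved it for the open spin-1/2 chain. It was extended to open chains with
arbitrary spins in \cite{NS}, and to a class of $U_q(\mathfrak{sl}_2)$-symmetric chains in
\cite{NNS}. These proofs use a basis in which the Perron--Frobenius theorem
applies. Away from chains, the results concern the largest spins. The proof of
Aldous' conjecture by Caputo, Liggett and Richthammer \cite{CLR} gives
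$E(\Smax-1)\leq E(S)$ for $S<\Smax$ on every graph, and any fixed number of top levels
is ordered on large boxes \cite{NSS2}. On the other hand, Spitzer, Starr and Tran
\cite{SST} found that $E(0)\leq E(1)$ on small even rings. The computations of Heson,
Starr and Thornton \cite{HST} indicate that on rings this is the only exception.

It has therefore been unclear whether the conjecture is essentially right, with an
anomaly at the singlet, or whether it is special to one dimension. Our two main
results address this for general graphs.

\begin{theorem}\label{thm:pos}
There is an absolute constant $C$ with the following property. Let $H$ be an
irreducible ferromagnet on $N$ sites, and let $\rho\geq 1$ bound the ratio of any two
spins $s_x$ and of any two non-zero couplings. Then $E(S+1)<E(S)$ whenever both spins
occur and $S\geq(N\rho)^C$.
\end{theorem}

The threshold does not depend on the size of the spins. Thus the spin-$s$ model on a
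given graph has about $Ns$ levels, and the number of exceptions among them stays
bounded as $s\to\infty$. The theorem has content only if $s$ is large compared with
$N$.

\begin{theorem}\label{thm:neg}
There is a constant $c>0$ such that the following holds for all sufficiently large $N$.
Let $S_0=0$ for even $N$ and $S_0=\frac12$ for odd $N$, and let $K=\lfloor N^c\rfloor$.
For every permutation $\pi$ of $\{0,\dots,K\}$ there is a spin-$1/2$ ferromagnet on $N$
sites, with $|J_{xy}-1|\leq N^{-c}$ for all $x\neq y$, such that
$$
E(S_0+\pi(0))<E(S_0+\pi(1))<\dots<E(S_0+\pi(K))\,.
$$
\end{theorem}

In particular the lowest $N^c$ spins of a ferromagnet can be ordered
antiferromagnetically, and Conjecture \ref{con} cannot be repaired by excluding any
fixed number of spins. The two theorems together determine the type of growth of the
threshold.

\begin{corollary}
Let $S_*(N)$ be the least integer such that $E(S+1)<E(S)$ for $S\geq S_*(N)$ in all
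irreducible ferromagnets on $N$ sites with equal spins, of any magnitude, and with
non-zero couplings in $[1,2]$. There are $c,C>0$ such that $N^c\leq S_*(N)\leq N^C$ for
all large $N$.
\end{corollary}

For spin 1/2, $E(S)$ is an increasing affine function of the smallest eigenvalue of the
interchange process in the representation $[\frac N2+S,\frac N2-S]$ of the symmetric
group. Alon and Kozma \cite{AK} asked which representations are ordered in the same way
on all weighted graphs. By Theorem \ref{thm:neg}, no two of the $N^c$ most balanced
two-row diagrams are. The relative size of the violations is very small, so this is
compatible with the comparison up to a constant factor conjectured by Alon \cite{Alon}.

Our last result is elementary. It gives the ordering for spin 1/2 in a range of
positive magnetizations, on graphs which may have bounded degree.

\begin{theorem}\label{thm:exp}
Let $s_x=\frac12$. Suppose that all rows of the matrix $(J_{xy})$, with $J_{xx}=0$, have the
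same sum $\lambda_1$, and let $\lambda_2$ be its second largest eigenvalue. Then for
$S<N/2$,
$$
E(S+1)-E(S)\leq\lambda_2-(\lambda_1-\lambda_2)\,S/N\,.
$$
\end{theorem}

On a Ramanujan graph of large degree $D$, for example, the ordering holds for all
$S\geq3N/\sqrt D$.

The idea behind Theorem \ref{thm:pos} is geometric. The classical Heisenberg energy on
a connected graph has no local minima other than the ground states \cite{MTG}. One sees
this by averaging over conformal motions of the sphere, a device familiar from the work
of Hersch \cite{Hersch} and of Leung \cite{Leung}. We construct a quantum channel which
performs these motions and changes the total spin by an amount independent of $s$. It
excludes long stretches on which $E$ fails to decrease. A double commutator estimate,
of the kind used for low-lying states in \cite{KT}, shows that a single failure would
produce such a stretch.

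For Theorem \ref{thm:neg} we start from a small Heisenberg model $h$, with couplings of
both signs, which has the required ordering. Adding a uniform ferromagnetic coupling
removes the wrong signs, but it also adds a multiple of $-S(S+1)$ which overwhelms $h$.
We therefore first simulate $h$ by a larger model whose couplings are all much weaker
than the level spacing of $h$. Simulation by auxiliary spins is well known in Hamiltonian
complexity \cite{CMP}, and Cao and Nagaj \cite{CN} showed how to do it with weak
couplings only. Their large gap comes from an Ising interaction, which $\mathrm{SU}(2)$
symmetry forbids here. The main work is to find an $\mathrm{SU}(2)$-invariant model with
a spin gap far above its couplings. We analyze it with redundant collective coordinates,
in the spirit of Bohm and Pines \cite{BP}.

\section{Normalization and $\mathrm{SU}(2)$ Symmetry}\label{sec:norm}

Sections \ref{sec:norm}--\ref{sec:lemmas} contain the proof of Theorem \ref{thm:pos}. In
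these sections $\Theta=N\rho\geq2$, and $a\lesssim b$ means $a\leq\Theta^Cb$. The letter $C$
denotes absolute constants whose value may change. Put
$$
s=\max_xs_x\,,\qquad\hbar=1/s\,,\qquad\sigma_x=\bS_x/s_x\,,\qquad\delta(S)=E(S+1)-E(S)\,.
$$
Note that $\hbar\leq N/S$ for every spin $S$ which occurs. After an affine change of the
energy and a renaming of the couplings we may assume that
$$
H=\sum_{\{x,y\}}J_{xy}\,(1-\sigma_x\cdot\sigma_y)\,,\qquad J_{xy}\in\{0\}\cup[\rho^{-3},1]\,.
$$
Here $0\leq1-\sigma_x\cdot\sigma_y\leq4$ and $\sigma_x^2=1+1/s_x$. We will use
\begin{equation}\label{eq:comm}
[\sigma_x\cdot\sigma_y,S_x^+]=\sigma_x^+\sigma_y^3-\sigma_x^3\sigma_y^+=-[\sigma_x\cdot\sigma_y,S_y^+]\,.
\end{equation}
Consider polynomials in the $\sigma_x^a$ of bounded degree whose coefficients have
absolute sum $\lesssim1$. Reordering the factors changes such a polynomial by an operator
of norm $\lesssim\hbar$. The commutator of two of them is $\hbar$ times a third, whose leading
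part is given by the Poisson bracket on $(\mathbb S^2)^N$.

Let $F=(F^1,F^2,F^3)$ be self-adjoint operators which transform as a vector under
$\mathrm{SU}(2)$, and let $\psi$ be a highest weight vector of spin $S$. Then $F^+\psi$ is a
highest weight vector of spin $S+1$, or zero. The vector $F^-\psi$ has components of spin
$S-1$, $S$ and $S+1$ only.

\section{Reduction to the Absence of Local Minima}

Theorem \ref{thm:pos} follows from three lemmas, which are proved in the next section.
The first disposes of the largest spins.

\begin{lemma}\label{lem:top}
There are absolute constants $C_1,C_2$ such that
\begin{itemize}
\item[(i)] $\delta(S)<0$ if $0<\Smax-S\leq s\,\Theta^{-C_1}$;
\item[(ii)] $E(S)\geq e_0:=\Theta^{-C_2}$ if $\Smax-S>s\,\Theta^{-C_1}$ and $s\geq\Theta^{C_2}$.
\end{itemize}
\end{lemma}

The second says that a failure of the ordering persists, approximately, as $S$ decreases.

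\begin{lemma}\label{lem:persist}
There is a number $Q=\Theta^{C_3}$ with the following property. Suppose that $S<\Smax$,
$E(S)\geq e_0$ and $\delta(S)\geq-B\hbar^2$, where $B\geq0$ and $S\geq Q(B+1)$. Then the spin
$S-1$ occurs, and $\delta(S-1)\geq-(B+Q)\hbar^2$.
\end{lemma}

The third excludes local minima, even after a small term favoring low spin is added.

\begin{lemma}\label{lem:conf}
There are $\gamma=\Theta^{-C_4}$ and a positive integer $w\lesssim1$ such that the following holds
if $s\geq\Theta^{C_5}$. For every unit vector $\psi$ of total spin $S$ with
$\ip{\psi}{H\psi}\geq e_0$, there is a density matrix, supported on total spins at most
$S+w$, in which $H+\gamma\hbar^2\bS^2$ has a strictly smaller expectation than in $\psi$.
\end{lemma}

\begin{proofof}{Theorem \ref{thm:pos}}
Suppose that $\delta(S)\geq0$ for some $S\geq\Theta^C$, with $C$ large. Then $s\geq S/N$ is as
large as the lemmas require. By Lemma \ref{lem:top}, $E(S')\geq e_0$ for all $S'\leq S$.
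Applying Lemma \ref{lem:persist} repeatedly, we find that the spins $S-j$, $0\leq j\leq w$,
all occur and that $\delta(S-j)\geq-jQ\hbar^2$. Let
$$
G(S')=E(S')+\gamma\hbar^2S'(S'+1)\,.
$$
For $S-w\leq S'<S$ we have $G(S'+1)-G(S')\geq\hbar^2\,(2\gamma(S-w)-wQ)>0$. Hence the minimum
of $G$ over all $S'\leq S$ is attained at some $S^*\leq S-w$. This minimum is the bottom of
the spectrum of $H+\gamma\hbar^2\bS^2$ on the vectors of spin at most $S$. Lemma
\ref{lem:conf}, applied to a lowest state of spin $S^*$, gives a state supported on these
vectors with a smaller expectation. This is a contradiction.
\end{proofof}

\section{Three Variations of a Lowest State}\label{sec:lemmas}

In the first two proofs $\psi$ is a normalized highest weight vector of spin $S$ and
energy $E(S)$, and $\av{\cdot}$ is its expectation.

\medskip
\begin{proofof}{Lemma \ref{lem:top}}
(i) Let $m=\Smax-S$ and $X=\sum_{\{x,y\}}J_{xy}\|(\sigma_x^+-\sigma_y^+)\psi\|^2$. Since
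$\sum_ys_y\sigma_y^+\psi=0$, each $\sigma_x^+\psi$ is an average of the differences
$(\sigma_x^+-\sigma_y^+)\psi$. As the graph is connected, $\|\sigma_x^+\psi\|^2\lesssim X$. In
particular $X>0$, because $m>0$. The operators $\nu_x=1-\sigma_x^3$ lie between $0$ and
$\rho m\hbar$ on the vectors $\sigma_y^+\psi$. By \eqref{eq:comm},
\begin{align*}
\sum_x\frac1{s_x}\ip{S_x^+\psi}{(H-E(S))S_x^+\psi}
&=-X+\sum_{\{x,y\}}J_{xy}\ip{(\sigma_x^+-\sigma_y^+)\psi}{(\nu_y\sigma_x^+-\nu_x\sigma_y^+)\psi}\\
&\leq-X\,(1-\Theta^Cm\hbar)\,.
\end{align*}
This is negative if $C_1$ is large, and the vectors $S_x^+\psi$ have spin $S+1$.

(ii) With $p_x=s_x/\Smax$,
$$
\sum_xp_x\sigma_x^2-\frac{\bS^2}{\Smax^2}=\frac12\sum_{x,y}p_xp_y(\sigma_x-\sigma_y)^2\,.
$$
Join $x$ to $y$ by a path, and use the Cauchy--Schwarz inequality together with
$(\sigma_x-\sigma_y)^2=2(1-\sigma_x\cdot\sigma_y)+1/s_x+1/s_y$ on each edge. This gives
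$1-S(S+1)/\Smax^2\lesssim E(S)+\hbar$. The left side is at least $(m-1)/\Smax$, and
$m/\Smax\geq\Theta^{-C_1}/N$. The claim follows for large $C_2$.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:persist}}
Fix a site, labeled $1$, and a number $0<\mu\leq1$ to be chosen. We use the $N+1$ vector
operators
$$
F_0=\frac\hbar2\sum_x\{\sigma_x\cdot\sigma_1,\bS_x\}\,,\qquad F_x=\sqrt\mu\,\sigma_x\quad(x\in\Lambda)\,.
$$
Let $a$ and $b$ be the sums of the squared norms of the components of spin $S+1$ and $S-1$,
respectively, of all the vectors $F_j^\pm\psi$. Since $H\geq E(S)$ on the components of spin
$S$,
\begin{equation}\label{eq:three}
D:=\sum_j\av{[F_j^-,[H,F_j^+]]}=\sum_{j,\pm}\ip{F_j^\pm\psi}{(H-E(S))F_j^\pm\psi}
\geq a\,\delta(S)-b\,\delta(S-1)\,.
\end{equation}
The last term is absent if $b=0$.

We have $S^+F_j^-\psi=2F_j^3\psi$, and $S^-S^+\geq2S$ on the components of $F_j^-\psi$ of
spin $S$ and $S+1$. So these components have squared norm $\lesssim1/S$. Also
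$\|F_j^+\psi\|^2-\|F_j^-\psi\|^2=\av{[F_j^-,F_j^+]}$ has modulus $\lesssim\hbar\lesssim1/S$. With
$t=\sum_x\|\sigma_x^-\psi\|^2$ we obtain
\begin{equation}\label{eq:ab}
a\leq b+\Theta^C/S\,,\qquad\mu t\leq b+\Theta^C/S\,.
\end{equation}

Next we bound $D$ from above. The operators $F_x$ contribute at most $\mu\Theta^C\hbar^2$. For
$F_0$ consider the polynomial $q=\hbar^{-2}[F_0^-,[H,F_0^+]]+4H$. Its leading part vanishes at
every collinear configuration $\sigma_x=\epsilon_xe_3$, $\epsilon_x=\pm1$. Indeed, such a
configuration is a critical point of $H$, so the iterated Poisson bracket depends only on
the differentials of $F_0^\pm$. These agree with the differentials of
$\hbar\sum_x\epsilon_x\epsilon_1S_x^\pm$. For these linear operators \eqref{eq:comm} gives the
value
$$
\sum_{\{x,y\}}2J_{xy}(\epsilon_x-\epsilon_y)^2\epsilon_x\epsilon_y=-4\sum_{\{x,y\}}J_{xy}(1-\epsilon_x\epsilon_y)\,.
$$
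Now $\av{(\sigma_x^1)^2+(\sigma_x^2)^2}$ and $\av{1-|\sigma_x^3|}$ are at most $t+\rho\hbar$. Hence in
$\av q$ we may drop all monomials which contain some $\sigma_x^1$ or $\sigma_x^2$, and replace each
$\sigma_x^3$ by a sign, at a cost $\lesssim\sqrt t+\sqrt\hbar$. Thus
$$
\hbar^{-2}D\leq-4e_0+\Theta^C(\sqrt t+\sqrt\hbar+\mu)\,.
$$
Choose $\mu$ so that the last term contributes $e_0$. Use
$\Theta^C\sqrt t\leq e_0+\Theta^{2C}t/e_0$ and \eqref{eq:ab}. If $C_3$ is large and $S\geq Q$, we get
$D\leq\hbar^2(Qb-e_0)$. Then \eqref{eq:three} and \eqref{eq:ab} give
$$
b\,\delta(S-1)\geq-(B+Q)\,b\,\hbar^2+\hbar^2\,(e_0-B\Theta^C/S)\,.
$$
The last term is positive when $S\geq Q(B+1)$. Therefore $b>0$, and the lemma follows.
\end{proofof}

\begin{proofof}{Lemma \ref{lem:conf}}
Fix a unit vector $e\in\Rl^3$. Let a spin $j$, with $\sigma=\bS/j$, collide with an auxiliary
spin 1/2 which is polarized along $e$ and is then discarded. For the collision we take
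$$
U=\frac{1+2\,\bS\cdot\boldsymbol\tau}{2j+1}\,,
$$
where $\boldsymbol\tau$ are the auxiliary Pauli matrices. This operator equals $\pm1$ on joint
spin $j\pm\frac12$, so it is unitary, self-adjoint and $\mathrm{SU}(2)$-invariant. A polynomial
$O$ in $\sigma$ of bounded degree is mapped to
\begin{align*}
O+\langle e|U[O,U]|e\rangle
&=O+j^{-1}(\delta^{ab}+i\varepsilon^{abc}e^c)\,\sigma^a[O,S^b]+O(j^{-2})\\
&=O+j^{-1}VO+O(j^{-2})\,,
\end{align*}
with errors in operator norm. Here $V$ is differentiation along the conformal vector field
$u\mapsto e-(e\cdot u)u$ on $\mathbb S^2$. The second equality need only be checked for $O=\sigma^a$,
because $[\,\cdot\,,S^b]$ is a derivation.

At site $x$ we perform this collision with probability $s_x/s$. The resulting map
$\Phi$ on observables is a contraction, and $\Phi O=O+\hbar VO+O(\rho\hbar^2)$. Apply this to
$\sigma$, $V\sigma$ and $V^2\sigma$, and iterate $k\leq s$ times:
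$$
\Phi^k\sigma=\sigma+k\hbar\,V\sigma+\tfrac12k^2\hbar^2\,V^2\sigma+\text{error}\,,\qquad
\|\text{error}\|\lesssim k\hbar^2+k^3\hbar^3\,.
$$
We do this independently at all sites, with the same $e$, and then average over
$e\in\mathbb S^2$. For unit vectors $u,u'$, the averages of $Vu$, $V^2u$ and $Vu\cdot Vu'$ are
$0$, $-\frac23u$ and $\frac13(1+(u\cdot u')^2)$. So for $x\neq y$ the averaged channel maps
\begin{equation}\label{eq:hersch}
\sigma_x\cdot\sigma_y\;\longmapsto\;\sigma_x\cdot\sigma_y+\tfrac13k^2\hbar^2\,(1-\sigma_x\cdot\sigma_y)^2+\text{error}\,,
\end{equation}
with the same bound on the error. By Cauchy--Schwarz,
$\sum J_{xy}\av{(1-\sigma_x\cdot\sigma_y)^2}\geq e_0^2/N^2$ in the state $\psi$. The operator
$\hbar^2\bS^2$ is a constant plus a combination of the $\sigma_x\cdot\sigma_y$ with coefficients at
most $2$. Therefore the expectation of $H+\gamma\hbar^2\bS^2$ changes by at most
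$$
k^2\hbar^2\Bigl(-\frac{e_0^2}{3N^2}+\Theta^C\bigl(\gamma+k^{-1}+k\hbar\bigr)\Bigr)\,.
$$
This is negative if we take $\gamma^{-1}$ and $k$ to be large powers of $\Theta$, and then $s$
large.

At most $Nk$ auxiliary spins are used. Adjoining them and discarding them each raise the
total spin by at most $Nk/2$, and the collisions preserve it. So we may take $w=Nk$.
\end{proofof}

\section{Ordering on Expanders}

\begin{proofof}{Theorem \ref{thm:exp}}
We return to the normalization \eqref{eq:H}. Let $\psi$ be a normalized highest weight vector
of spin $S$ and energy $E(S)$. Put $m=N/2-S$ and $\nu_x=S_x^-S_x^+=\frac12-S_x^3$, so that
$\sum_x\nu_x\psi=m\psi$ and $\sum_x\|S_x^+\psi\|^2=m$. By \eqref{eq:comm} and
$S_x^-S_x^3=\frac12S_x^-$,
\begin{align*}
m\,(E(S+1)-E(S))&\leq\sum_x\ip{S_x^+\psi}{(H-E(S))S_x^+\psi}\\
&=-\tfrac12\lambda_1m+\sum_{x,y}J_{xy}\Bigl(\ip{\nu_x\psi}{\nu_y\psi}+\tfrac12\ip{S_x^+\psi}{S_y^+\psi}\Bigr)\,.
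\end{align*}
As a quadratic form, $J_{xy}$ is at most $\lambda_2\delta_{xy}+(\lambda_1-\lambda_2)/N$. Since
$\sum_xS_x^+\psi=0$, the right side is at most
$$
-\tfrac12\lambda_1m+\tfrac32\lambda_2m+(\lambda_1-\lambda_2)m^2/N=m\,\bigl(\lambda_2-(\lambda_1-\lambda_2)S/N\bigr)\,.
$$
\end{proofof}

\section{Definition of the Dimer Model}\label{sec:model}

The rest of the paper proves Theorem \ref{thm:neg}. We fix a large absolute constant $A_1$,
and then a much larger one $A_2$. Let $r$ be an integer, sufficiently large in terms of
these, and let
$$
r^{A_2}\leq n\leq r^{A_2+1}\,,\qquad\kappa=n/r\,,\qquad d=3r\,.
$$
From now on $a\lesssim b$ means $a\leq r^Cb$. The constants $C$ and $c$ in the estimates do not
depend on $A_1$ or $A_2$.

The system consists of $m\leq r$ spins 1/2, called the \emph{target}, and $n$ pairs of spins
1/2, called \emph{dimers}. We denote its Hilbert space by $\Hil$. For dimer $i$, let $T_i$ be
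the sum and $D_i$ the difference of its two spin vectors. If $|0\rangle$ is the singlet, the
vectors $|a\rangle=D^a|0\rangle$, $a=1,2,3$, form an orthonormal basis of the triplet. With
$\tau^a=|0\rangle\langle a|$, as in \cite{SB},
$$
D_i^a=\tau_i^a+\tau_i^{a*}\,,\qquad\nu_i:=\sum_a\tau_i^{a*}\tau_i^a=\tfrac12T_i^2\,,\qquad D_i^2=3-2\nu_i\,.
$$
We set $P_i^a=i(\tau_i^{a*}-\tau_i^a)$ and $\N=\sum_i\nu_i$.

Suppose that vectors $u_1,\dots,u_m\in\Rl^r$ with $|u_x|\leq1$ are given. We choose unit vectors
$v_1,\dots,v_n\in\Rl^r$ such that, with $G_{ij}=v_i\cdot v_j$,
\begin{equation}\label{eq:frame}
\sum_iv_iv_i^T=\kappa\,I\,,\qquad|G_{ij}|\leq r^{-2/5}\ \ (i\neq j)\,,\qquad|v_i\cdot u_x|\leq r^{-2/5}\,.
\end{equation}
To do so, write $n$ as a sum of terms $r$ and $r+1$. Take the corresponding number of
orthonormal bases and of regular simplices, and rotate each of them independently at random.
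The first condition then holds exactly. Each of the polynomially many inequalities fails with
probability at most $2\exp(-r^{1/5}/2)$, by concentration on the sphere.

Let $\alpha=(\mu,a)$ run over the $d$ pairs with $1\leq\mu\leq r$ and $1\leq a\leq3$, and define
$$
X_\alpha=\sum_iv_{i\mu}D_i^a\,,\quad P_\alpha=\sum_iv_{i\mu}P_i^a\,,\quad
Y_\alpha=\sum_xu_{x\mu}S_x^a\,,\quad Z_\alpha=X_\alpha+Y_\alpha\,.
$$
We write $|Z|^2=\sum_\alpha Z_\alpha^2$, and so on. Given a self-adjoint, $\mathrm{SU}(2)$-invariant
operator $h$ on the target, and $0<\eta\leq1$, let
\begin{equation}\label{eq:Heta}
H_\eta=2\N+\eta|Z|^2+h\,.
\end{equation}
The term $2\N$ is a strong antiferromagnetic coupling inside each dimer. At $\eta=1$ it cancels
exactly against the diagonal terms $D_i^2$ of $|Z|^2$, leaving only weak couplings between
dimers. The next proposition says that, nevertheless, $|Z|^2$ has almost no effect on the low
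spectrum. Let $e_h(S)$ be the lowest eigenvalue of $h$ at spin $S$.

\begin{proposition}\label{prop:sim}
Suppose that $\|h\|\leq\frac14$ and $\spec h\subset r^{-1/5}\Ir$. There is a number $\lambda$ such that,
for every spin $S$ which occurs in the target, the lowest energy of $H_1$ at total spin $S$
differs from $\lambda+e_h(S)$ by at most $r^{-1/4}$.
\end{proposition}

\section{Reduction to a Simulation of the Target}

We first construct the target, and then deduce Theorem \ref{thm:neg} from Proposition
\ref{prop:sim}.

\begin{lemma}\label{lem:target}
Let $K\geq1$, $S_0\in\{0,\frac12\}$ and $e:\{0,\dots,K\}\to\{0,\dots,K\}$. There is an operator
$h_0={\rm const}+\sum_{x\neq y}b_{xy}\bS_x\cdot\bS_y$ on $m\leq CK^2$ spins $1/2$, with
$m\equiv2S_0$ modulo $2$ and $b$ real symmetric, such that $\spec h_0\subset\Ir$,
$\|h_0\|+\|b\|\leq CK^6$, and $e_{h_0}(S_0+j)-e(j)$ is independent of $j\in\{0,\dots,K\}$.
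\end{lemma}

\begin{proof}
Let $R=K+1+S_0$. Take a reference block of $2R$ spins and, for $0\leq j\leq K$, a block $j$ made
of $t_j=R+S_0+j$ pairs of spins. Let $\mathcal C_*$ and $\mathcal C_j$ be the Casimir operators of
the blocks. Let $k_j$ count the pairs of block $j$ which are triplets, and let $o_j$ be the
projection onto the triplet of its first pair. Put
$$
h_1=R(R+1)-\mathcal C_*+\sum_j\bigl((t_j+1)k_j-\mathcal C_j\bigr)\,.
$$
The spin of block $j$ is at most $k_j$, so its term is at least $k_j(t_j-k_j)\geq0$. On the
kernel of $h_1$, the reference block has spin $R$, and each block $j$ is either \emph{off}
(spin $0$, $o_j=0$) or \emph{on} (spin $t_j$, $o_j=1$). Let $c_j=j(j+1+2S_0)$ be the value of
$\bS^2-S_0(S_0+1)$ at spin $S_0+j$, and let $M=3(K+1)^3$. Define
$$
h_0=2Mh_1+(K+1)\bigl(\bS^2-S_0(S_0+1)\bigr)+\sum_j\bigl(M+e(j)-(K+1)c_j\bigr)\,o_j\,.
$$
All terms are non-negative, commute, have integer spectrum, and are of Heisenberg form. The
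norm bounds are immediate.

Consider total spin $S_0+l$ with $l\leq K$. Off the kernel of $h_1$ the energy is at least $2M$.
On the kernel some block must be on, since $R>S_0+K$. If two or more are on, the energy is at
least $2(M-(K+1)c_K)>M+K$. If only block $j$ is on, the total spin is at least
$t_j-R=S_0+j$, so $j\leq l$, and $j=l$ is possible. The energy is then
$M+e(j)+(K+1)(c_l-c_j)$. Its minimum is $M+e(l)$, attained at $j=l$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:neg}}
Let $r=\lfloor N^{1/(A_2+1/2)}\rfloor$, and let $c$ be so small that $K\leq r^{1/40}$. Take $h_0$ from
Lemma \ref{lem:target} with $e=\pi^{-1}$. Put $h=r^{-1/5}h_0$ and $n=(N-m)/2$. The hypotheses
of Proposition \ref{prop:sim} hold. Choose the $u_x$ with Gram matrix $r^{-1/5}(\|b\|I-b)$. Then
$|u_x|\leq1$ and $h={\rm const}-|Y|^2$. Using $2\nu_i+D_i^2=3$, we find
$$
H_1={\rm const}+2\sum_{i<j}G_{ij}\,D_i\cdot D_j+2\sum_{i,x}(v_i\cdot u_x)\,D_i\cdot\bS_x
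={\rm const}+\sum_{\{x,y\}}a_{xy}\,\bS_x\cdot\bS_y\,.
$$
The last sum is over all pairs of the $N$ spins, and $|a_{xy}|\leq2r^{-2/5}$ by \eqref{eq:frame}.

Let $J_{xy}=1-r^{1/3}a_{xy}$. Then $|J_{xy}-1|\leq2r^{-1/15}\leq N^{-c}$ if $c$ is small. The ferromagnet
\eqref{eq:H} satisfies $r^{-1/3}H=H_1-\frac12r^{-1/3}\bS^2+{\rm const}$. For $j\leq K$, Proposition
\ref{prop:sim} and $r^{-1/3}K^2\leq r^{-1/4}$ give
$$
r^{-1/3}E(S_0+j)={\rm const}+r^{-1/5}\pi^{-1}(j)+O(r^{-1/4})\,.
$$
For large $r$ this is the required ordering.
\end{proofof}

We prove Proposition \ref{prop:sim} by continuity in $\eta$. Define
\begin{equation}\label{eq:scales}
\omega=\sqrt{8\eta\kappa}\,,\qquad\varepsilon=\omega^{-1/2}\,,\qquad\ell=\sqrt\eta\,\varepsilon\,,
\qquad\text{so that}\quad\kappa\ell^2=\frac\omega8\,,\quad\kappa\ell^4=\frac\eta8\,.
\end{equation}
We let $\eta$ vary in $[\eta_0,1]$, where $\eta_0$ is the value at which $\omega=r^{A_1}$. Thus
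$\varepsilon\leq r^{-A_1/2}$ throughout. By \eqref{eq:frame}, $\Pi=G/\kappa$ is a projection of rank $r$ on
$\Cx^n$. Let
$$
\Gamma_{ij}=G_{ij}^3/\kappa\,,\qquad\Gamma^\perp=(1-\Pi)\Gamma(1-\Pi)\,.
$$
Then $\Gamma\geq0$ and $\Tr\Gamma=r$. Since $\sum_{i,j}G_{ij}^2=r\kappa^2$, the Hilbert--Schmidt norm obeys
\begin{equation}\label{eq:HS}
\|\Gamma\|_2^2\leq n/\kappa^2+r^{-8/5}\,r\leq2r^{-3/5}\,.
\end{equation}
Finally let
$$
\lambda(\eta)=\tfrac12d\omega-d-\tfrac94\eta r+\tfrac14\eta^2\Tr\Gamma^\perp\,.
$$

\begin{lemma}\label{lem:start}
The lowest energy of $H_{\eta_0}$ at spin $S$ is at most $\lambda(\eta_0)+e_h(S)+r^{-1/4}$.
\end{lemma}

\begin{lemma}\label{lem:locate}
Let $\eta_0\leq\eta\leq1$. If $E\leq\lambda(\eta)+\frac12$ is an eigenvalue of $H_\eta$ at spin $S$, then
$E-\lambda(\eta)$ is within $r^{-1/4}$ of an eigenvalue of $h$ at spin $S$.
\end{lemma}

\begin{proofof}{Proposition \ref{prop:sim}}
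Subtract $\lambda(\eta)$ from the lowest energy of $H_\eta$ at spin $S$. The result is continuous in
$\eta$. By Lemma \ref{lem:start} it starts below $e_h(S)+2r^{-1/4}$. By Lemma \ref{lem:locate} it
never takes this value, since distinct eigenvalues of $h$ are at least $r^{-1/5}$ apart. So at
$\eta=1$ it is still below this value, and Lemma \ref{lem:locate} places it within $r^{-1/4}$ of
$e_h(S)$.
\end{proofof}

\section{Comparison with Bosons}

We regard the dimer space as the subspace of the bosonic Fock space over $\Cx^n\otimes\Cx^3$ with
at most one particle at each $i$. Let $Q$ be the projection onto it, and let $\N$ also denote
the number operator. For $f\in\Cx^n\otimes\Cx^3$, the operator $\tau(f)=\sum_{i,a}f_{ia}\tau_i^a$ is the
restriction of the annihilation operator $a(f)=\sum_{i,a}f_{ia}a_{ia}$, and $\tau(f)^*=Qa(f)^*$. For
$\varphi\in\Hil$,
\begin{gather}
\|\tau(f)\varphi\|\,,\ \|\tau(f)^*\varphi\|\leq\|f\|_2\,\|(\N+1)^{1/2}\varphi\|\,,\label{eq:tau}\\
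\|(a(f)^*-\tau(f)^*)\varphi\|\leq C\|f\|_\infty\|\N^{1/2}\varphi\|\,.\label{eq:hard}
\end{gather}
The first bound is standard. The second holds because the terms with different doubly occupied
sites are orthogonal.

The $d$ operators $b_\alpha=\kappa^{-1/2}\sum_iv_{i\mu}a_{ia}$ are orthonormal modes. The bosonic versions
of $\kappa^{-1/2}X_\alpha$ and $\kappa^{-1/2}P_\alpha$ are $\hat X_\alpha=b_\alpha+b_\alpha^*$ and
$\hat P_\alpha=i(b_\alpha^*-b_\alpha)$. The operator $\N^\perp=\N-\sum_\alpha b_\alpha^*b_\alpha$ counts the particles
in the other modes.

\medskip
\begin{proofof}{Lemma \ref{lem:start}}
On $\Hil$, the form of $2\N+\eta_0|X|^2$ is bounded above by that of
$H_B=2\N+\frac18\omega^2|\hat X|^2$. The ground state $\Omega$ of $H_B$ is a rotation invariant squeezed
state of the modes $b_\alpha$. It has $\av{\N^3}\lesssim\omega^3$ and energy
$$
E_B=\tfrac d2\bigl(\sqrt{4+\omega^2}-2\bigr)\leq\tfrac12d\omega-d+d/\omega\,.
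$$
Every particle of $\Omega$ lies in the range of $\Pi$, and $\Pi_{ii}=1/\kappa$. By Cauchy--Schwarz, two given
particles occupy the same site with probability at most $1/\kappa$. Hence
$\|(1-Q)\Omega\|^2\lesssim\omega^2/\kappa$. Using $0\leq H_B-E_B\leq C\omega^2(\N+d)$, we also get
$$
\ip{Q\Omega}{(H_B-E_B)Q\Omega}=\ip{(1-Q)\Omega}{(H_B-E_B)(1-Q)\Omega}\lesssim\omega^5/\kappa\,.
$$
As a trial state take $Q\Omega$ tensored with a lowest state of $h$ at spin $S$. The cross term
$X\cdot Y$ has zero expectation, because $Q\Omega$ is a singlet. The energy therefore exceeds
$\lambda(\eta_0)+e_h(S)$ by an amount $\lesssim\omega^{-1}+\omega^5/\kappa+\eta_0$. Here $\omega=r^{A_1}$ and
$\eta_0=\omega^2/8\kappa$, so this is small enough when $A_2\gg A_1\gg1$.
\end{proofof}

At $\eta=1$ the modes $b_\alpha$ are so strongly squeezed that the hard core cannot be neglected in
this way. We deal with this by changing the frame.

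\section{The Dimers in a Moving Frame}

Let $\psi$ be a normalized eigenvector as in Lemma \ref{lem:locate}. Note that $E\leq d\omega/2$. For
$\xi\in\Rl^d$ let $U(\xi)=\exp(i\,\xi\cdot Z)$, and define
$$
\Psi(\xi)=U(\xi)^*\psi\,.
$$
On dimer $i$, $U(\xi)$ acts as $\exp(i\,\xi_i\cdot D_i)$, where $\xi_i^a=\sum_\mu v_{i\mu}\xi_{\mu a}$. We have
$|\xi_i|\leq|\xi|$ and $\sum_i|\xi_i|^2=\kappa|\xi|^2$.

Let $p_\alpha=i\,\partial/\partial\xi_\alpha$. Duhamel's formula gives the constraint
\begin{equation}\label{eq:constraint}
p_\alpha\Psi=\bar Z_\alpha\Psi\,,\qquad\bar Z_\alpha(\xi)=\int_0^1U(t\xi)^*Z_\alpha U(t\xi)\,dt\,,\qquad\xi\cdot\bar Z=\xi\cdot Z\,.
\end{equation}
Put $\A_\alpha=U^*Z_\alpha U-\bar Z_\alpha$, which is self-adjoint. Then $U^*Z_\alpha\psi=(p_\alpha+\A_\alpha)\Psi$. The same
holds with any vector in place of $\psi$, so
\begin{equation}\label{eq:moving}
\tilde H\Psi=E\Psi\,,\qquad\tilde H=\eta\,|p+\A|^2+2U^*\N U+U^*hU\,.
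\end{equation}

All terms can be computed one dimer at a time, from $[D^a,D^b]=i\varepsilon^{abc}T^c$ and
$[T^a,D^b]=i\varepsilon^{abc}D^c$. For $\theta\in\Rl^3$ let $M(\theta)=|\theta|^2I-\theta\theta^T$. Dimer $i$ contributes to
$\A_{\mu a}$ the $a$-th component of
\begin{equation}\label{eq:A}
-v_{i\mu}\Bigl(a_1(|\xi_i|)\;\xi_i\times T_i+a_2(|\xi_i|)\,M(\xi_i)D_i\Bigr)\,,
\end{equation}
where
$$
a_1(t)=\frac{\sin t}t-\frac{1-\cos t}{t^2}=\frac12+O(t^2)\,,\qquad
a_2(t)=\frac{\sin t-t\cos t}{t^3}=\frac13+O(t^2)\,.
$$
We write $\A=\A'+\A''$, where $\A''$ collects the terms with $D_i$. The rest, $\A'$, includes the
contribution of the target and commutes with $\N$. For $|\xi|\leq1$, by \eqref{eq:tau},
\begin{equation}\label{eq:Abound}
\|\A'_\alpha\varphi\|\lesssim|\xi|\,\|(\N+1)\varphi\|\,,\qquad
\sum_\alpha\|\A''_\alpha\varphi\|^2\leq C\kappa|\xi|^4\,\|(\N+1)^{1/2}\varphi\|^2\,.
\end{equation}
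Similarly, $e^{-i\theta\cdot D}|0\rangle=\cos|\theta|\,|0\rangle-i\sin|\theta|\sum_a(\theta^a/|\theta|)\,|a\rangle$ gives
\begin{equation}\label{eq:pot}
2U^*\N U=2\N+2\,\xi\cdot P+2\sum_i\sin^2|\xi_i|+R'+R''\,.
\end{equation}
Here $R'$ commutes with $\N$ and satisfies $-4|\xi|^2\N\leq R'\leq0$. The last term is
$R''=\tau(f)+\tau(f)^*$ with $\|f\|_2\leq C\sqrt\kappa\,|\xi|^3$.

The leading part of $\tilde H-d\omega/2$ is the oscillator
$$
H_{\rm osc}=\eta|p|^2+2\kappa|\xi|^2-d\omega/2=\eta\sum_\alpha(p_\alpha+i\beta^0_\alpha)^*(p_\alpha+i\beta^0_\alpha)\,,\qquad
\beta^0=\frac{\xi}{2\ell^2}\,.
$$
Its spectrum is $\{0,\omega,2\omega,\dots\}$. Its normalized ground state $g$ is such that $g^2$ is the
centered Gaussian density with covariance $\ell^2I$.

We now show that, once states with large $\N$ are damped, $\Psi$ is close to $g$ times a vector
with few triplets. Let $L=(6d)^2$ and
$$
W_k=(L+\N)^{-k}\,,\qquad\vartheta(\xi)=e^{-\sqrt\kappa|\xi|^3}\vartheta_0(|\xi|)\,,\qquad
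\varphi=\int g\,\vartheta\,\Psi\,d\xi\in\Hil\,.
$$
The cutoff $\vartheta_0$ is smooth and non-increasing, equals $1$ on $[0,\xi_*/2]$, and vanishes beyond
$\xi_*$. The absolute constant $\xi_*\leq\frac14$ is fixed in the next proof. We write $W=W_{6d}$. For
$k\leq6d$, the value of $W_k$ changes by a bounded factor when $\N$ changes by a bounded amount. Norms of
functions of $\xi$ are taken in $L^2(\Rl^d;\Hil)$.

\begin{lemma}\label{lem:apriori}
We have $W\varphi\neq0$ and $|E-d\omega/2|\lesssim1$. For $6d-5\leq k\leq6d$,
$$
\|\vartheta W_k\Psi\|\lesssim\|W\varphi\|\,,\qquad\|\vartheta W_k\Psi-g\,W_k\varphi\|\lesssim\varepsilon\,\|W\varphi\|\,.
$$
\end{lemma}

\begin{proof}
Let $5d\leq k\leq6d$ and $F=F_k=\vartheta W_k\Psi$. Since $\|\Psi(\xi)\|=1$ and $\N\leq n$, the ball
$|\xi|\leq\kappa^{-1/2}$ alone gives $\|F\|^2\geq e^{-r^2}$. Errors of size $e^{-c\sqrt\kappa}$ are therefore negligible
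compared with $\|F\|^2$. We pair \eqref{eq:moving} with $\vartheta^2W_k^2\Psi$, integrate, and take the real part.

\emph{The kinetic term.} Write $W_k\A W_k^{-1}=\A_k+i\tilde\A_k$ with both parts self-adjoint. The
contribution is
$$
\eta\|(p+\A_k)F\|^2-\eta\|\tilde\A_kF-(\nabla\vartheta)W_k\Psi\|^2\,.
$$
Only $\A''$ enters $\tilde\A_k$, multiplied by factors of size $Ck/(L+\N)$. By \eqref{eq:Abound} and
$k^2\leq L$, the negative term is at most $C\kappa\||\xi|^2F\|^2+Ce^{-c\sqrt\kappa}$ in modulus.

\emph{The term $2\,\xi\cdot P$.} This is the dangerous one, and we control it with the constraint.
Let $f(j)=\frac12\sum_{l\geq j}\bigl((L+l)^{-2k}+(L+l+1)^{-2k}\bigr)$. Then
$$
[f(\N),X_\alpha]=\tfrac i2\{W_k^2,P_\alpha\}\,,\qquad0\leq f(\N)\leq W_k^2\Bigl(1+\frac{L+\N}{2k-1}\Bigr)\,.
$$
By \eqref{eq:constraint}, $\xi\cdot Z\,\Psi=i\,\xi\cdot\nabla\Psi$. Pairing this with $f(\N)\Psi$ and taking imaginary
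parts gives
$$
{\rm Re}\,\ip{W_k^2\Psi}{\xi\cdot P\,\Psi}=\xi\cdot\nabla\ip{\Psi}{f(\N)\Psi}\,.
$$
Integrate by parts against $2\vartheta^2$, and use $\xi\cdot\nabla\vartheta\leq0$ and $k\geq5d$. The contribution is at least
$$
-2d\int\vartheta^2\ip{\Psi}{f(\N)\Psi}\,d\xi\geq-\ip{F}{(\tfrac14\N+Cr^2)F}\,.
$$

\emph{The other terms.} We have $2\sum_i\sin^2|\xi_i|\geq2\kappa|\xi|^2-\kappa|\xi|^4$, $R'\geq-\frac14\N$ and
$U^*hU\geq-\frac14$. By \eqref{eq:tau}, $R''$ contributes at least
$-\ip{F}{(\frac14(\N+1)+C\kappa|\xi|^6)F}$. Altogether, with a constant $C'$ which does not depend on $\xi_*$,
$$
E\|F\|^2\geq\eta\|(p+\A_k)F\|^2+\ip{F}{\bigl(2\kappa|\xi|^2-2C'\kappa|\xi|^4+\N-Cr^2\bigr)F}\,.
$$

For any real vector field $\beta$,
$$
\|(p+\A_k)F\|^2=\|(p+\A_k+i\beta)F\|^2+\ip{F}{(\dv\beta-|\beta|^2)F}\,.
$$
Take $\beta=(1-(C'+1)|\xi|^2)\beta^0$, and fix $\xi_*$ so that $(C'+1)\xi_*^2\leq1$. On the support of $F$,
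$$
\eta|\beta|^2\leq2\kappa|\xi|^2-2(C'+1)\kappa|\xi|^4\,,\qquad
\eta\dv\beta\geq\tfrac12d\omega-Cd\omega|\xi|^2\geq\tfrac12d\omega-\kappa|\xi|^4-Cr^2\,.
$$
The last step uses $\omega^2\leq8\kappa$. We conclude that
\begin{equation}\label{eq:master}
\eta\|(p+\A_k+i\beta)F_k\|^2+\kappa\||\xi|^2F_k\|^2+\|\N^{1/2}F_k\|^2+(\tfrac12d\omega-E)\|F_k\|^2\leq Cr^2\|F_k\|^2\,.
\end{equation}

All four terms on the left are non-negative. The fourth gives the bound on $E$. The third gives
$\|F_{k-1/2}\|\lesssim\|F_k\|$, hence $\|F_k\|\lesssim\|F_{6d}\|$ for $k\geq6d-6$. Now let $k\geq6d-5$. By
\eqref{eq:Abound} and the second term, used at $k-\frac12$, we have $\|\A_kF_k\|\lesssim\|F_{6d}\|$. The second
term also gives $\sqrt\eta\,\|(\beta-\beta^0)F_k\|\lesssim\|F_{6d}\|$. So the first term yields
$\ip{F_k}{H_{\rm osc}F_k}\lesssim\|F_{6d}\|^2$. The gap of $H_{\rm osc}$ is $\varepsilon^{-2}$, and the projection of $F_k$ onto
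its ground state is $gW_k\varphi$. Hence $\|F_k-gW_k\varphi\|\lesssim\varepsilon\|F_{6d}\|$. For $k=6d$ and large $A_1$ this
shows that $\|F_{6d}\|\leq2\|W\varphi\|$, which completes the proof.
\end{proof}

\section{The Effective Hamiltonian}

It remains to prove Lemma \ref{lem:locate}. We first find an equation for $\varphi$ by second order
perturbation theory in $\varepsilon$. Let
\begin{equation}\label{eq:Heff}
H_{\rm eff}=2\N-\frac{|P|^2}{2\kappa}+\frac{\eta^2}{12}\sum_{i,j}\Gamma_{ij}\,D_i\cdot D_j+h-\frac94\eta r+\frac{4\eta}{3\kappa}\,\N\,.
\end{equation}

\begin{lemma}\label{lem:eff}
With $E'=E-d\omega/2$,
$$
\|W(H_{\rm eff}-E')\varphi\|\lesssim\varepsilon\|W\varphi\|\,,\qquad\kappa^{-1/2}\|W_{6d-1}X_\alpha\varphi\|\lesssim\varepsilon\|W\varphi\|\,.
$$
\end{lemma}

\begin{proof}
Let $\vartheta_1$ be a smooth cutoff which equals $1$ for $|\xi|\leq r\ell$ and vanishes for $|\xi|\geq2r\ell$. On its
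support $1-\vartheta\lesssim\varepsilon$. The norm of $g$ outside $|\xi|\leq r\ell$ is at most $e^{-r^2/10}$. Hence all terms
below which come from that region, including those with derivatives of $\vartheta_1$, are negligible.

Say that an operator-valued function $\mathcal R(\xi)$ has \emph{size} $t$ if it changes $\N$ by at most
$3$, and $\|\mathcal R(\xi)(\N+1)^{-3}\|\lesssim t$ for $|\xi|\leq2r\ell$. If $\chi=W\chi'$ with $\|\chi'\|=1$, Lemma
\ref{lem:apriori} then gives
\begin{equation}\label{eq:size}
\Bigl|\int\vartheta_1\,\ip{g\,\mathcal R\chi}{\Psi}\,d\xi\Bigr|\lesssim t\,\|W\varphi\|\,.
\end{equation}

Let $\A^{(1)}_\alpha=-\frac i2[\xi\cdot Z,Z_\alpha]$ be the linear part of $\A$, and let
$\A^{(2)}_{\mu a}=-\frac13\sum_iv_{i\mu}(M(\xi_i)D_i)^a$. By \eqref{eq:scales}, \eqref{eq:tau} and \eqref{eq:A}, these
have sizes $\ell$ and $1$. The remainder $\A-\A^{(1)}-\A^{(2)}$ has size $\ell^2$, and its gradient has size
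$\ell$. Write
$$
\tilde H-d\omega/2=H_{\rm osc}+V_1+V_2+V_3\,,
$$
where, with a sum over $\alpha$ understood in the anticommutators,
\begin{align*}
V_1&=2\,\xi\cdot P+\eta\{p,\A^{(2)}\}\,,\\
V_2&=2\N+h+\eta|\A^{(2)}|^2-\tfrac23\sum_i|\xi_i|^4+\eta\{p,\A^{(1)}\}\,.
\end{align*}
We only apply these operators to $g$ times a polynomial in $\xi/\ell$ of degree at most one. There each
$p$ costs a factor $\lesssim\ell^{-1}$. So $V_1$, $V_2$ and $V_3$ produce terms of sizes $\varepsilon^{-1}$, $1$ and $\varepsilon$,
respectively. For the potential part of $V_3$ this uses \eqref{eq:pot} and the fact that $U^*hU-h$
has size $\ell$.

We have $\xi\cdot\A^{(1)}=\xi\cdot\A^{(2)}=0$, $\dv\A^{(1)}=0$ and $\dv\A^{(2)}=\frac23\,\xi\cdot X$. As $g$ is radial,
$$
\{p,\A^{(1)}\}\,g=0\,,\qquad V_1g=g\;\xi\cdot\Xi\,,\qquad\Xi=2P+\tfrac{2i}3\eta X\,.
$$
The function $g\,\xi\cdot\Xi$ lies in the eigenspace $H_{\rm osc}=\omega$, and $\xi\cdot\Xi/\omega$ has size $\varepsilon$. We test
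\eqref{eq:moving} against $\vartheta_1\,g\,(1-\xi\cdot\Xi/\omega)\chi$. The terms of size $\varepsilon^{-1}$ cancel. Those of size $1$
are $g\mathcal R\chi$, where $\mathcal R$ is the polynomial in $\xi$ defined by
$$
g\mathcal R=(V_2-E')\,g-\omega^{-1}V_1(g\;\xi\cdot\Xi)\,.
$$
The rest has size $\varepsilon$ and is bounded by \eqref{eq:size}. In the integral of
$\ip{g\mathcal R\chi}{\vartheta_1\Psi}$ we may replace $\vartheta_1\Psi$ by $\vartheta\Psi$, and then by $g\varphi$, at a cost
$\lesssim\varepsilon\|W\varphi\|$, by Lemma \ref{lem:apriori}. Thus
$$
|\ip{\bar{\mathcal R}\chi}{\varphi}|\lesssim\varepsilon\|W\varphi\|\,,\qquad
\bar{\mathcal R}=\int g^2\mathcal R\,d\xi=\int g\,V_2\,g\,d\xi-\frac{\ell^2}\omega\sum_\alpha\Xi_\alpha^*\Xi_\alpha-E'\,.
$$

We compute $\bar{\mathcal R}$. Since $\ell^2/\omega=1/8\kappa$ and $\sum_\alpha[P_\alpha,X_\alpha]=-2i(3n-4\N)$,
$$
\frac{\ell^2}\omega\sum_\alpha\Xi_\alpha^*\Xi_\alpha=\frac{|P|^2}{2\kappa}+\frac{\eta^2|X|^2}{18\kappa}+\eta r-\frac{4\eta}{3\kappa}\,\N\,.
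$$
Under $g^2$ the vectors $\xi_i$ are Gaussian, with covariances $\ell^2G_{ij}I$. By Wick's rule, $|\xi_i|^4$ has
mean $15\ell^4$, and $M(\xi_i)M(\xi_j)$ has mean $(4+6G_{ij}^2)\ell^4I$. Therefore
$$
\int g\,V_2\,g\,d\xi=2\N+h+\frac{\eta^2|X|^2}{18\kappa}+\frac{\eta^2}{12}\sum_{i,j}\Gamma_{ij}\,D_i\cdot D_j-\frac54\eta r\,.
$$
So $\bar{\mathcal R}=H_{\rm eff}-E'$, which is self-adjoint. Taking the supremum over $\chi'$ gives the first bound.

For the second, test the constraint \eqref{eq:constraint} against $\vartheta_1\,g\,W_{6d-1}\chi'$. The difference
$\bar Z_\alpha-X_\alpha$ has size $1$, the operator $\kappa^{-1/2}X_\alpha$ has size $1$, and $p_\alpha$ costs
$\ell^{-1}=\sqrt{8\kappa}\,\varepsilon$. After division by $\sqrt\kappa$, the same replacements give the claim.
\end{proof}

\begin{proofof}{Lemma \ref{lem:locate}}
We pass to Fock space. The second and third terms of \eqref{eq:Heff} are combinations of at most
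$Cr^3$ squares of operators $\tau(f)+\tau(f)^*$. Each $f$ is a monomial in the components of $v_i$, of
degree one or three, times a number of modulus $\kappa^{-1/2}$. So $\|f\|_2\leq1$ and
$\|f\|_\infty\leq\kappa^{-1/2}\leq C\varepsilon$. By \eqref{eq:hard} and Lemma \ref{lem:apriori}, both bounds of Lemma
\ref{lem:eff} remain valid when $\tau$ is replaced by $a$. In particular,
\begin{equation}\label{eq:X}
\|W_{6d-1}\hat X_\alpha\varphi\|\lesssim\varepsilon\|W\varphi\|\,.
\end{equation}

Now
$$
2\N-\tfrac12|\hat P|^2=2\N^\perp-d+\tfrac12|\hat X|^2\,.
$$
Moreover the bosonic versions of the $D_i^a$ commute with one another. Replacing $\Gamma$ by $\Gamma^\perp$ therefore
changes the third term of \eqref{eq:Heff} by a sum of terms with a factor $\hat X_\alpha$ on the right. By
\eqref{eq:X}, all terms with such a factor can be dropped, and so can the last term of \eqref{eq:Heff}.
Normal ordering of the $\Gamma^\perp$ term produces the constant $\frac14\eta^2\Tr\Gamma^\perp$ and a quadratic operator
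$\mathcal K$. This operator involves only the modes counted by $\N^\perp$, and the standard estimates for quadratic
operators give
$$
\|W\mathcal K\varphi\|\leq C\|\Gamma\|_2\,\|W(\N^\perp+1)\varphi\|\,.
$$
Let $e=E-\lambda(\eta)\leq\frac12$. Using \eqref{eq:HS}, and taking $A_1$ large, we arrive at
\begin{equation}\label{eq:final}
\|W(2\N^\perp+h-e)\varphi\|\leq Cr^{-3/10}\,\|W(\N^\perp+1)\varphi\|\,.
\end{equation}

The operators $W$, $\N^\perp$ and $h$ commute. Where $\N^\perp\geq1$, we have $2\N^\perp+h-e\geq\frac12(\N^\perp+1)$. Let
$\varphi_0$ be the component of $\varphi$ with $\N^\perp=0$. Then \eqref{eq:final} implies
$\|W(\N^\perp+1)\varphi\|\leq2\|W\varphi_0\|$ and
$$
\|W(h-e)\varphi_0\|\leq Cr^{-3/10}\,\|W\varphi_0\|\,.
$$

On $\N^\perp=0$, each component of the total spin of the bosons is a combination of products
$\hat P_{\mu a}\hat X_{\mu b}$ with $a\neq b$. By \eqref{eq:X}, it maps $W\varphi_0$ to a vector of norm
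$\lesssim\varepsilon\|W\varphi_0\|$. So the part $\varphi_{00}$ of $\varphi_0$ in which the bosons form a singlet satisfies
$\|W\varphi_{00}\|\geq\frac12\|W\varphi_0\|>0$. Consequently
$$
\|(h-e)W\varphi_{00}\|\leq r^{-1/4}\,\|W\varphi_{00}\|\,.
$$

Finally, the map $\psi\mapsto\varphi$ commutes with $\mathrm{SU}(2)$. Indeed, rotating $\psi$ amounts to rotating both
$\Psi$ and its argument $\xi$, and $g\vartheta$ is radial. So $W\varphi_{00}$ has total spin $S$, and all of this spin is
carried by the target. It follows that $h$ has an eigenvalue at spin $S$ within $r^{-1/4}$ of $e$.
\end{proofof}

\section{Conclusion}

On an arbitrary graph with comparable couplings, Conjecture \ref{con} holds above a total spin which is
polynomial in the number of sites and independent of the size of the spins. Below another polynomial
threshold, ferromagnetic couplings place no restriction at all on the order of the levels.

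We have not tried to optimize the exponents, and the value of $c$ which our proof gives is small. Several
questions remain open. We do not know whether the threshold in Theorem \ref{thm:pos} must depend on
$\rho$, or whether Theorem \ref{thm:neg} holds for unweighted graphs. Nor do we know whether, for spin 1/2,
the ordering can fail at a total spin proportional to $N$ as $N\to\infty$. Theorem \ref{thm:exp} excludes this
when $\lambda_2/\lambda_1\to0$.

\end{document}
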